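\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}

\let\le\leqslant
\let\ge\geqslant
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\qn}{qn}
\DeclareMathOperator{\ltw}{ltw}

\title{\MakeUppercase{Layered Treewidth Bounds Neither Queue-Number nor Nonrepetitive Chromatic Number}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Planar graphs have bounded queue-number and bounded nonrepetitive chromatic number because they are subgraphs of products $H\boxtimes P$, where $H$ has bounded treewidth and $P$ is a path. The older and weaker property of bounded layered treewidth gives $O(\log n)$ bounds on both parameters, and it has been open whether it also gives constant bounds. We show that it does not, and that the logarithmic bounds are nearly optimal: there are $n$-vertex graphs of layered treewidth 1 whose queue-number and nonrepetitive chromatic number are both $\Omega(\log n/(\log\log n)^3)$.
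\end{abstract}

\section{Introduction}

A \emph{layering} of a graph $G$ is a function $\lambda:V(G)\to\mathbb{Z}$ such that $|\lambda(v)-\lambda(w)|\le 1$ for each edge $vw$. The sets $\lambda^{-1}(i)$ are its \emph{layers}. A \emph{tree decomposition} of $G$ assigns to each vertex $v$ a non-empty subtree $T_v$ of some tree, so that $T_v$ and $T_w$ intersect for each edge $vw$. The \emph{bag} of a node $y$ is $\{v:y\in T_v\}$. The \emph{layered treewidth} $\ltw(G)$ is the least $k$ for which $G$ has a layering and a tree decomposition in which every bag has at most $k$ vertices in every layer \cite{dmw17,shahrokhi}. Planar graphs have layered treewidth at most 3 \cite{dmw17}. The original applications of this notion concern the following two parameters:
\begin{compactitem}
  \item The \emph{queue-number} $\qn(G)$ is the least $q$ for which there is a total order $\prec$ on $V(G)$ and a partition of $E(G)$ into $q$ \emph{queues}, none of which contains edges $vw$ and $v'w'$ with $v\prec v'\prec w'\prec w$.
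  \item The \emph{nonrepetitive chromatic number} $\pi(G)$ is the least number of colours in a colouring of $V(G)$ with no repetitive path. Here a path $v_1,\ldots,v_{2\ell}$, $\ell\ge1$, is \emph{repetitive} if $v_i$ and $v_{\ell+i}$ have the same colour for each $i\in\{1,\ldots,\ell\}$.
\end{compactitem}

\begin{thm}[\cite{dujmovic15,dfjw13,dmw17}]\label{thm:upper}
  If $G$ has $n\ge2$ vertices and layered treewidth $k$, then $\qn(G)$ and $\pi(G)$ are both $O(k\log n)$.
\end{thm}

For planar graphs, Theorem~\ref{thm:upper} was superseded by the \emph{product structure theorem} of Dujmović et al.\ \cite{djmmuw20}. This theorem embeds each planar graph in the strong product\footnote{The vertex set of $H\boxtimes P$ is $V(H)\times V(P)$. Two distinct vertices are adjacent when they are equal or adjacent in each coordinate.} $H\boxtimes P$ of a bounded-treewidth graph $H$ and a path $P$. Morin \cite{morin21} showed how to find the embedding in $O(n\log n)$ time, and this was later improved to $O(n)$ \cite{bmo22}. If $G\subseteq H\boxtimes P$ and $H$ has treewidth $t$, then $\ltw(G)\le t+1$, but the product gives bounds that do not depend on $n$:
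\begin{itemize}
  \item $\qn(G)<3\cdot2^t$ \cite{djmmuw20}. For planar graphs, this settled a conjecture of Heath, Leighton, and Rosenberg \cite{hlr92}.
  \item $\pi(G)\le 4^{t+1}$ \cite{dejww20}. For planar graphs, this answered a question of Alon et al.\ \cite{aghr02}.
  \item $G$ has $p$-centered colourings\footnote{A vertex colouring is \emph{$p$-centered} if every connected subgraph either receives more than $p$ colours or receives some colour exactly once.} whose number of colours is polynomial in $p$. For planar graphs, $O(p^3\log p)$ colours suffice \cite{dfms21}.
\end{itemize}

Is the product needed for the first two results, or can the logarithm simply be removed from Theorem~\ref{thm:upper}? For queue-number, this is stated as an open problem in \cite{dejmw20} and again by Bose et al.\ \cite[Section~4]{bdjmw22}, who reduce both this question and its analogue for nonrepetitive colouring to the case $k=1$. In this paper we answer both questions. The logarithm cannot be removed, and Theorem~\ref{thm:upper} is optimal, in both $k$ and $n$, up to a factor of $O((\log\log n)^3)$:

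\begin{thm}\label{thm:main}
  There is a constant $\varepsilon>0$ such that, for all integers $n\ge4$ and $1\le k\le\log n$, there exists an $n$-vertex graph $G$ with $\ltw(G)\le k$ and
  \[
     \min\{\qn(G),\pi(G)\}\ \ge\ \frac{\varepsilon\,k\log n}{(\log\log n)^3}\enspace.
  \]

  Furthermore, for every $p\ge1$, $G$ has a $p$-centered colouring with $O(kp^3)$ colours.
\end{thm}

The second part says that the first two consequences of product structure can fail even for graphs that have layered treewidth 1 and enjoy the third.

The closest earlier result is that of Bose et al.\ \cite{bdjmw22}, who show that graphs of layered treewidth 1 do not all embed in products $H\boxtimes P$ with $H$ of bounded treewidth. They start with a graph of treewidth $t$ and subdivide each edge up to $t$ times. The known ways of passing a lower bound on $\qn$ or $\pi$ to such a subdivision take roughly a $t$-th root. Since treewidth $t$ implies $\qn<2^t$ \cite{wiechert17} and $\pi\le4^t$ \cite{kp08}, no lower bound in terms of treewidth can yield more than a constant by this route.

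Section~\ref{sec:upper} recalls where the logarithm in Theorem~\ref{thm:upper} comes from. Section~\ref{sec:construction} constructs our graphs and Section~\ref{sec:lower} proves the two lower bounds. Section~\ref{sec:discussion} gives some consequences and open problems. The centered colourings are described in Appendix~\ref{app:centered}. The proof of Theorem~\ref{thm:main} does not depend on any earlier result.

\section{The Upper Bounds}
\label{sec:upper}

All graphs are finite and simple, logarithms are base 2, and $[n]:=\{1,\ldots,n\}$. In a rooted tree, the root has depth 0 and each node counts as an ancestor and a descendant of itself. A node is \emph{below} $y$ if it is a descendant of $y$.

We outline the proof of Theorem~\ref{thm:upper} because it motivates the construction. Some bag of the tree decomposition separates $G$ into components with at most $n/2$ vertices each. Remove this bag and recurse on the components. Each vertex receives a \emph{level}, which is the depth of the recursive call that removes it. It also receives an \emph{index} in $[k]$ that distinguishes it from the other vertices of its layer removed by the same call. The colouring records the level, the index, and a constant amount of information about the layer. The queue layout is built from the same data. The factor $\log n$ is the cost of recording the level.

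We will show that essentially all of this information has to be recorded. Our graph is the union of many overlapping copies of one tree $C$. The copies differ in the levels at which their vertices appear, and there are about $kh$ possibilities for the level and index of a typical vertex, where $h$ is a parameter. A colouring with $c$ colours induces one of only $c^{|V(C)|}$ patterns on each copy. If $c$ is much smaller than $kh$, then many copies have the same pattern but different levels or indices. The overlaps are arranged so that four such copies contain a repetitive path. In a queue layout, three such copies contain two nested edges in the same queue.

Two ingredients here are familiar. Replicating a subgraph and applying the pigeonhole principle to the patterns on the replicas is a standard technique for linear layouts; see, for example, \cite{dehmw22}. The final obstruction for queues is a version of the fact that a subdivided claw has no crossing-free drawing on two parallel lines \cite{hs72}.

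\section{The Construction}
\label{sec:construction}

Fix integers $k\ge1$ and $h\ge2$, and let
\[
   m:=\lceil\log(kh)\rceil,\qquad d:=mh,\qquad R:=2dk\,(kh)^m\enspace.
\]
The \emph{comb} $C$ is the tree consisting of
\begin{compactenum}
  \item a path $v_0,v_1,\ldots,v_{2d},x_1,x_2,\ldots,x_{2d-1}$; and
  \item for each $i\in[d]$, a path $u_{i,1},\ldots,u_{i,m}$, called \emph{tooth $i$}, and the edge $u_{i,m}x_{2i-1}$.
\end{compactenum}
Thus $|V(C)|=d(m+4)$. It is convenient to write $u_{i,m+1}:=x_{2i-1}$.

A copy of $C$ is built in $d$ \emph{steps}, each of which extends $m$ of the teeth by one vertex. Divide the teeth into $m$ \emph{groups} of size $h$, and divide the steps $1,\ldots,d$ into $m$ \emph{rounds} of $h$ consecutive steps. A \emph{move} is a set $A\subseteq[d]\times[k]$ of $m$ pairs whose first coordinates are teeth from $m$ different groups. We say that $A$ \emph{uses} these teeth. A sequence of moves $A_1,\ldots,A_s$, with $s\le d$, is \emph{legal} if no tooth is used twice in the same round. Each complete round of a legal sequence therefore uses every tooth exactly once.

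If step $s$ is the $g$-th step of its round, then each legal sequence of length $s-1$ has exactly $b_s:=(k(h-g+1))^m$ legal extensions of length $s$. Since $h!\ge(h/e)^h$,
\begin{equation}\label{eq:moves}
   1\le b_s\le(kh)^m
   \qquad\text{and}\qquad
   \prod_{s=1}^d b_s=(k^h\,h!)^{m^2}\ge(kh/e)^{dm}\enspace.
\end{equation}

Let $T$ be the rooted tree whose leaves are the sequences
\[
   \omega=(j_1,A_1,j_2,A_2,\ldots,j_d,A_d)
\]
in which $j_1,\ldots,j_d\in[R]$ and $A_1,\ldots,A_d$ is legal. The nodes of $T$ are the prefixes of these sequences, and the parent of a node is obtained by deleting its last entry. We write $\omega_\ell$ for the prefix of $\omega$ of length $\ell$, which is the ancestor of $\omega$ at depth $\ell$. For each $s\in[d]$, a node of depth $2s-2$ has $R$ children, and each of these has $b_s$ children.

For each leaf $\omega$, define an injective function $\varphi_\omega$ on $V(C)$ as follows. Angle brackets denote formal symbols, and each image is given an \emph{owner}, which is an ancestor of $\omega$.
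\begin{enumerate}
  \item $\varphi_\omega(v_\ell):=\omega_\ell$. This is a \emph{tree vertex}, and it is its own owner.
  \item $\varphi_\omega(x_\ell):=\langle\omega,\ell\rangle$. This is a \emph{spine vertex}, and its owner is $\omega$.
  \item For $i\in[d]$ and $r\in[m]$, let $s$ be the unique step of round $r$ such that $A_s$ uses tooth $i$, and let $a$ be such that $(i,a)\in A_s$. Then $\varphi_\omega(u_{i,r}):=\langle\omega_{2s-2},i,a\rangle$. This is a \emph{tooth vertex}, and its owner is $\omega_{2s-2}$.
\end{enumerate}
The graph $G=G_{k,h}$ is the union of the combs $\varphi_\omega(C)$ over all leaves $\omega$ of $T$. The depth of $t$ determines the step $s$ and the round $r$ of a tooth vertex $\langle t,i,a\rangle$, so we may speak of \emph{its} step and \emph{its} round.

The essential feature of this definition is that a tooth vertex of step $s$ does not depend on $j_s$. It is shared by all $R$ children of its owner, and the decision to use it is made separately below each child.

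Let $z=\langle t,i,a\rangle$ be a tooth vertex of step $s$ and round $r$, and let $Q_z$ be the path in $C$ from $v_{2s-1}$ to $u_{i,r}$. A leaf $\omega$ below $t$ \emph{picks} $z$ if its move $A_s$ contains $(i,a)$. This depends only on $\omega_{2s}$, which is a grandchild of $t$. For every leaf $\omega$ below $t$, the path $\varphi_\omega(Q_z)$ has the following properties:
\begin{compactenum}[(P1)]
  \item Its first vertex is $\omega_{2s-1}$, which is a child of $t$.
  \item The owner of each of its internal vertices is below $\omega_{2s}$.
  \item The owner of its last vertex is either $t$ or below $\omega_{2s}$. This last vertex is $z$ if and only if $\omega$ picks $z$.
\end{compactenum}
Property (P1) is immediate. The internal vertices of $Q_z$ are $v_{2s},\ldots,v_{2d}$, then $x_1,\ldots,x_{2i-1}$, and then the vertices $u_{i,r'}$ with $r<r'\le m$. All steps of a round $r'>r$ come after step $s$, which gives (P2). Since $z$ is a vertex of $G$, some leaf below $t$ uses tooth $i$ at step $s$. Hence no move of $t$ uses tooth $i$ in round $r$, and so $\omega$ uses it in that round at step $s$ or later. This gives (P3).

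\subsection{Size Analysis}

Using $kh\le2^m$ and $2m\le2^m$, we get $Rb_s\le2m(kh)^{2m+1}\le2^{4m^2}$. Therefore $T$ has at most $2^{4dm^2}$ leaves. Each leaf contributes at most $d(m+4)\le5dm\le2^{3dm}$ vertices, so
\begin{equation}\label{eq:size}
   |V(G_{k,h})|\le2^{7dm^2}=2^{7hm^3}\enspace.
\end{equation}

\subsection{Layered Treewidth Analysis}
\label{sec:ltw}

\begin{lem}\label{lem:ltw}
  $\ltw(G_{k,h})\le k$.
\end{lem}

\begin{proof}
  Define $\lambda$ by placing
  \begin{compactitem}
    \item each tree vertex of depth $\ell$ in layer $\ell-2d$;
    \item each spine vertex $\langle\omega,\ell\rangle$ in layer $\ell$; and
    \item each tooth vertex $\langle t,i,a\rangle$ of round $r$ in layer $2i$ if $m-r$ is even, and in layer $2i+1$ otherwise.
  \end{compactitem}
  Every edge of every comb joins consecutive layers, so $\lambda$ is a layering.

  Let $T^+$ be obtained from $T$ by giving each leaf $\omega$ a child $\omega^+$. We assign subtrees of $T^+$ to the vertices of $G$ as follows:
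  \begin{compactitem}
    \item A tree vertex $y$ is assigned $y$ and its children in $T$.
    \item A spine vertex $\langle\omega,\ell\rangle$ is assigned $\{\omega,\omega^+\}$ if $\ell$ is odd, and $\{\omega^+\}$ if $\ell$ is even.
    \item A tooth vertex $z=\langle t,i,a\rangle$ of round $r$ is assigned the union, over all leaves $\omega$ that pick $z$, of the path in $T$ from $t$ to the owner of $\varphi_\omega(u_{i,r+1})$.
  \end{compactitem}
  The subtrees of two adjacent tree vertices share the deeper of the two. The subtrees of $\omega$ and $\langle\omega,1\rangle$ share $\omega$, and those of two adjacent spine vertices share $\omega^+$. The subtrees of $\varphi_\omega(u_{i,r})$ and $\varphi_\omega(u_{i,r+1})$ share the owner of the latter; for $r=m$ this holds because $2i-1$ is odd. So this is a tree decomposition of $G$.

  The bag of $\omega^+$ consists of the spine vertices owned by $\omega$, which lie in distinct layers. Now let $y$ be a node of $T$ of depth $2s-2$ or $2s-1$, where $s\in[d+1]$, and let $t$ be its ancestor of depth $2s-2$. The only tree vertices in the bag of $y$ are $y$ and its parent, if it has one. They lie in distinct non-positive layers, while all spine and tooth vertices lie in positive layers.

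  Call a tooth vertex in the bag of $y$ \emph{new} if its owner is $t$, and \emph{old} otherwise. Each tooth has at most $k$ new vertices. Suppose that $z$ is an old vertex of tooth $i$. By the definition of its subtree, some leaf below $y$ picks $z$ at a step $s'<s$ and does not use tooth $i$ again before step $s$. Thus $z$ is determined by the last move of $t$ that uses tooth $i$, and each tooth has at most one old vertex.

  Suppose that $y$ is not a leaf, so that its bag has no spine vertices, and let $r$ be the round of step $s$. If tooth $i$ has a new vertex, then no move of $t$ uses tooth $i$ in round $r$. The old vertex of tooth $i$, if it exists, then has round $r-1$ and is not in the same layer as the new vertices. Different teeth occupy different layers, so the bag has at most $k$ vertices in each layer.

  Finally, if $y$ is a leaf then there are no new vertices. The old vertices have round $m$ and lie in distinct even layers, and the spine vertices in the bag lie in distinct odd layers.
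\end{proof}

\section{The Lower Bounds}
\label{sec:lower}

Suppose that each leaf of $T$ has been assigned an element of some finite set $\Sigma$, called its \emph{pattern}. Let $\sigma\in\Sigma$ and let $z$ be a tooth vertex with owner $t$. A child $w$ of $t$ is \emph{$(\sigma,z)$-ambiguous} if there are two leaves below $w$ with pattern $\sigma$, one that picks $z$ and one that does not. The assignment is \emph{admissible} if, for every $\sigma$ and every $z$, the owner of $z$ has at most two $(\sigma,z)$-ambiguous children.

We show that queue layouts and nonrepetitive colourings both give admissible assignments, and then that an admissible assignment needs many patterns.

\subsection{Queue Layouts}

\begin{lem}\label{lem:queue}
  If $\qn(G_{k,h})=q$, then there is an admissible assignment with $|\Sigma|\le(2q)^{|V(C)|}$.
\end{lem}

\begin{proof}
  Fix a layout with $q$ queues and vertex order $\prec$. The pattern of a leaf $\omega$ records, for each edge $vv'$ of $C$, the queue that contains $\varphi_\omega(v)\varphi_\omega(v')$ and which of these two endpoints comes first. There are at most $(2q)^{|E(C)|}$ patterns. If $\alpha$ and $\beta$ are leaves with the same pattern, and $v$ and $v'$ are adjacent in $C$, then
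  \begin{equation}\label{eq:monotone}
     \varphi_\alpha(v)\prec\varphi_\beta(v)
     \quad\Longrightarrow\quad
     \varphi_\alpha(v')\preceq\varphi_\beta(v')\enspace.
  \end{equation}
  Indeed, otherwise we would have
  \[
     \varphi_\alpha(v)\prec\varphi_\beta(v)\prec\varphi_\beta(v')\prec\varphi_\alpha(v')
     \quad\text{or}\quad
     \varphi_\beta(v')\prec\varphi_\alpha(v')\prec\varphi_\alpha(v)\prec\varphi_\beta(v)\enspace,
  \]
  and neither is possible for two edges in the same queue.

  Suppose that the owner of $z$ has three $(\sigma,z)$-ambiguous children $w_1\prec w_2\prec w_3$. Choose leaves $\alpha$, $\beta$, and $\gamma$ with pattern $\sigma$ below $w_1$, $w_2$, and $w_3$, respectively, so that $\alpha$ and $\gamma$ pick $z$ and $\beta$ does not. By (P1), the relation
  \[
     \varphi_\alpha(v)\prec\varphi_\beta(v)\prec\varphi_\gamma(v)
  \]
  holds when $v$ is the first vertex of $Q_z$. By (P2), each internal vertex of $Q_z$ has three distinct images, so \eqref{eq:monotone} carries this relation along $Q_z$ to every internal vertex. Let $u$ be the last vertex of $Q_z$. One more application of \eqref{eq:monotone}, together with (P3), gives
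  \[
     z=\varphi_\alpha(u)\preceq\varphi_\beta(u)\preceq\varphi_\gamma(u)=z\enspace.
  \]
  Hence $\varphi_\beta(u)=z$. This contradicts (P3), because $\beta$ does not pick $z$.
\end{proof}

\subsection{Nonrepetitive Colourings}

\begin{lem}\label{lem:colour}
  If $\pi(G_{k,h})=c$, then there is an admissible assignment with $|\Sigma|\le c^{|V(C)|}$.
\end{lem}

\begin{proof}
  Fix a colouring with $c$ colours and no repetitive path. The pattern of a leaf $\omega$ records the colour of $\varphi_\omega(v)$ for each $v\in V(C)$.

  Suppose that the owner $t$ of $z$ has two $(\sigma,z)$-ambiguous children $w_1$ and $w_2$. For each $j\in\{1,2\}$, choose leaves $\alpha_j$ and $\beta_j$ with pattern $\sigma$ below $w_j$, so that $\alpha_j$ picks $z$ and $\beta_j$ does not. Then $X_j:=\varphi_{\alpha_j}(Q_z)$ is a path from $w_j$ to $z$, and $Y_j:=\varphi_{\beta_j}(Q_z)$ is a path from $w_j$ to a tooth vertex $z_j\neq z$. All four paths have the same colour sequence $c_0,c_1,\ldots,c_\ell$.

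  Let $W$ be the walk that follows $Y_1$ from $z_1$ to $w_1$, then $X_1$ to $z$, then $X_2$ to $w_2$, and then $Y_2$, stopping one vertex before $z_2$. The four chosen leaves are below four distinct grandchildren of $t$. By (P2), the interiors of the four paths are therefore pairwise disjoint and avoid $w_1$, $w_2$, and $z$. By (P2) and (P3), they also avoid $z_1$. Thus $W$ is a path. Its colour sequence is
  \[
     \underbrace{c_\ell,\ldots,c_1,c_0,c_1,\ldots,c_{\ell-1}}_{\text{starting at }z_1},\
     \underbrace{c_\ell,\ldots,c_1,c_0,c_1,\ldots,c_{\ell-1}}_{\text{starting at }z}\enspace,
  \]
  so $W$ is repetitive, a contradiction.
\end{proof}

\subsection{Counting Patterns}

\begin{lem}\label{lem:count}
  If there is an admissible assignment with $|\Sigma|\le c^{|V(C)|}$, where $c>0$, then $c\ge kh/44$.
\end{lem}

\begin{proof}
  Say that a pattern \emph{occurs below} a node $y$ if it is the pattern of some leaf below $y$, and let $N(y)$ be the number of such patterns. Let $t$ be a node of depth $2s-2$, where $s\in[d]$. We count the pairs $(\sigma,t')$ in which $t'$ is a grandchild of $t$ and $\sigma$ occurs below $t'$. Since $t$ has $Rb_s$ grandchildren, there are at least $Rb_s\min_{t'}N(t')$ such pairs.

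  Now fix a pattern $\sigma$ that occurs below $t$. Call a child $w$ of $t$ \emph{crowded} if $\sigma$ occurs below two different children of $w$. These two children end in different moves, so one of the two moves contains a pair $(i,a)$ that the other does not. Hence $w$ is $(\sigma,\langle t,i,a\rangle)$-ambiguous. The node $t$ owns at most $dk$ tooth vertices, so admissibility implies that at most $2dk$ children of $t$ are crowded. A crowded child accounts for at most $b_s$ pairs $(\sigma,t')$, and any other child accounts for at most one. By \eqref{eq:moves} and the choice of $R$, the pattern $\sigma$ is therefore in at most $2dkb_s+R\le2R$ pairs.

  Comparing the two counts gives
  \[
     N(t)\ge\frac{b_s}{2}\,\min_{t'}N(t')\enspace.
  \]
  We have $N(\omega)=1$ for each leaf $\omega$, so induction from the leaves to the root, followed by \eqref{eq:moves}, yields
  \[
     c^{d(m+4)}\ge|\Sigma|\ge\prod_{s=1}^d\frac{b_s}{2}\ge2^{-d}(kh/e)^{dm}\enspace.
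  \]
  Let $x:=kh/e$. Then $c^{m+4}\ge x^m/2$ and $x\le2^m$, so
  \[
     (c/x)^{m+4}\ge\frac{1}{2x^4}\ge2^{-4m-1}\ge16^{-(m+4)}\enspace.
  \]
  Therefore $c\ge kh/(16e)\ge kh/44$.
\end{proof}

Lemmas~\ref{lem:ltw}--\ref{lem:count} and inequality \eqref{eq:size} establish the following explicit form of our result:

\begin{thm}\label{thm:explicit}
  For all integers $k\ge1$ and $h\ge2$, the graph $G_{k,h}$ has at most $2^{7h\lceil\log(kh)\rceil^3}$ vertices, layered treewidth at most $k$, queue-number at least $kh/88$, and nonrepetitive chromatic number at least $kh/44$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $h:=\lfloor\log n/(200(\log\log n)^3)\rfloor$. If $h<2$, then $n$ and $k$ are bounded by absolute constants. In this case a graph with one edge suffices, provided that $\varepsilon$ is small enough.

  Otherwise, $kh\le(\log n)^2$, so $\lceil\log(kh)\rceil\le3\log\log n$ and $7h\lceil\log(kh)\rceil^3\le\log n$. By Theorem~\ref{thm:explicit}, $G_{k,h}$ has at most $n$ vertices and satisfies the required bounds on $\ltw$, $\qn$, and $\pi$. Its centered colourings are given by Lemma~\ref{lem:centered} in Appendix~\ref{app:centered}. Adding isolated vertices until there are exactly $n$ vertices preserves all of these properties.
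\end{proof}

\section{Discussion}
\label{sec:discussion}

The branching of $T$ cannot be avoided. If the tree in the definition of layered treewidth is required to be a path, then the queue-number is bounded, by a result of Bannister et al.\ \cite{bddew19}.

\subsection{Other Graph Classes}

Theorem~\ref{thm:main}, with $k=1$, limits how far the results for planar graphs can be extended.

\begin{itemize}
  \item Graphs of bounded layered treewidth have balanced separators of size $O(\sqrt n)$, and they have linear expansion \cite{dmw17}. So even linear expansion bounds neither $\qn$ nor $\pi$. Whether polynomial expansion bounds $\qn$ is asked in \cite{dehmw22}.

  \item Wood \cite{wood05} showed that $\qn(H\boxtimes P)\le3\qn(H)+1$ for every graph $H$ and path $P$. Hence, if $H$ has treewidth $t$ and $P_1,\ldots,P_j$ are paths, then $H\boxtimes P_1\boxtimes\cdots\boxtimes P_j$ has queue-number less than $3^j2^t$. Such a product contains the graph of Theorem~\ref{thm:main} only if $t+j=\Omega(\log\log n)$. Thus layered treewidth 1 and cubic centered colourings together do not imply product structure with any fixed number of paths.
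\end{itemize}

\subsection{Applications}

Two facts from \cite{dmw05} transfer the lower bound to graph drawing.

\begin{itemize}
  \item The track-number of a graph is larger than its queue-number. The $O(k\log n)$ bound on the track-number of graphs of layered treewidth $k$ \cite{dujmovic15,dmw17} is therefore also optimal up to a factor of $O((\log\log n)^3)$, for $k\le\log n$.

  \item A graph with a crossing-free straight-line drawing in the $X\times Y\times Z$ grid has track-number at most $2XY$. Some graphs of layered treewidth 1 therefore require $XY=\Omega(\log n/(\log\log n)^3)$, however large $Z$ is. Planar graphs, in contrast, have $O(1)\times O(1)\times O(n)$ drawings \cite{djmmuw20}.
\end{itemize}

\subsection{Future Work}

We do not know the correct power of $\log\log n$ between Theorems~\ref{thm:upper} and~\ref{thm:main}. A second problem concerns the degrees in $G_{k,h}$, which are large. For nonrepetitive colouring this is necessary, since $\pi$ is bounded on graphs of bounded degree \cite{aghr02}. Do graphs of bounded degree and bounded layered treewidth have bounded queue-number?

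\appendix

\section{Centered Colourings}
\label{app:centered}

A $p$-centered colouring can confine every connected subgraph with at most $p$ colours to $p$ consecutive layers. It then has to record the step of a tooth vertex only relative to nearby teeth, which is why the number of colours below does not depend on $h$.

\begin{lem}\label{lem:centered}
  For every $p\ge1$, the graph $G_{k,h}$ has a $p$-centered colouring with at most $k(p+1)^2(3p+2)$ colours.
\end{lem}

\begin{proof}
  Let $\lambda$ be the layering of Section~\ref{sec:ltw}. Let $\mu(v)$ be the round of $v$ if $v$ is a tooth vertex, and let $\mu(v):=m+1$ otherwise. Then $\mu$ is also a layering.

  Let $z=\langle t,i,a\rangle$ be a tooth vertex of step $s$. A step $s'<s$ in the same round as $s$ \emph{counts for} $z$ if $s'>d-p$, or if the move $A_{s'}$ of $t$ uses a tooth $i'$ with $|i-i'|\le p$. Let $\delta(z)$ be the number of steps that count for $z$. Each tooth is used at most once per round, so $0\le\delta(z)\le3p+1$. Give $z$ the colour
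  \[
     \bigl(\lambda(z)\bmod(p+1),\ \mu(z)\bmod(p+1),\ a,\ \delta(z)\bigr)\enspace.
  \]
  Colour the tree and spine vertices in the same way, with $1$ and $0$ as the last two entries.

  Let $F$ be a connected subgraph that receives at most $p$ colours. The values of $\lambda$ on $F$ form an interval of at most $p$ integers, and so do the values of $\mu$. Hence vertices of $F$ with the same colour agree in $\lambda$ and in $\mu$. The owners of two adjacent vertices are ancestors of a common leaf. Since $F$ is connected, it follows that $F$ has a vertex $z$ whose owner $t$ is an ancestor of the owners of all vertices of $F$. We claim that no other vertex of $F$ has the colour of $z$.

  If $z$ is a tree vertex, then it is the only vertex of $F$ in its layer. The same holds if $z$ is a spine vertex, since then $t$ is a leaf and owns every vertex of $F$. So let $z=\langle t,i,a\rangle$ be a tooth vertex of step $s$, and suppose that another vertex $z'$ of $F$ has the same colour. Then $z'=\langle t',i,a\rangle$ has the same round as $z$, and $t'$ is below some grandchild $t^*$ of $t$. Every step that counts for $z$ also counts for $z'$. We show that step $s$ counts for $z'$ as well.

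  Since $F$ is connected, it has an edge $vv'$ such that the owner of $v$ is below $t^*$ and the owner of $v'$ is not. The owner of $v'$ is then $t$ or the parent of $t^*$. There are two cases:
  \begin{enumerate}
    \item If $v'$ is a tree vertex, then $\lambda(v')\le2s-1-2d$. Since $\lambda(z)>0$ and $\lambda(z)-\lambda(v')<p$, we get $s>d-p$.
    \item Otherwise $v'=\langle t,i',a'\rangle$ is a tooth vertex, and $|i-i'|\le p$ because $|\lambda(z)-\lambda(v')|<p$. The edge $vv'$ lies in $\varphi_\omega(C)$ for some leaf $\omega$ below $t^*$, and this leaf picks $v'$. So the last move of $t^*$, which is the move $A_s$ of $t'$, uses tooth $i'$.
  \end{enumerate}
  In both cases step $s$ counts for $z'$. Thus $\delta(z')>\delta(z)$, which contradicts the assumption that $z$ and $z'$ have the same colour.
\end{proof}

\end{document}
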